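\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Equilibrium in the weakly admissible field of an attractor and a
repellent: An elementary solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the logarithmic equilibrium measure of mass $1-\gamma$ on the real
axis in the external field
$$Q(x)=\log|x-z_1|-\gamma\log|x-z_2|,\qquad 0\le\gamma<1,$$
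where $z_1,z_2$ lie in the upper half-plane and have different real parts.
Orive, S\'anchez Lara and Wielonsky proved that, as $\gamma$ increases, its
support is successively the whole axis, two half-lines and a compact interval,
and they found its density and the motion of the endpoints. We give a short
proof of their theorem. A M\"obius map puts both charges on the imaginary axis,
and the substitution $u^2=s^2+a^2$ closes the gap in the support. In the new
variable the equilibrium measure is a difference of two Poisson kernels, so that
its potential is known in closed form. A single formula then describes the three
phases and the two transitions.
\end{abstract}

\section{Introduction}

This paper deals with the external field on the real axis due to an attractor of
unit strength at $z_1$ and a repellent of strength $\gamma$ at $z_2$,
\begin{equation}\label{field}
Q(x)=\log|x-z_1|-\gamma\log|x-z_2|,\qquad \gamma\in[0,1),\quad
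\Im z_1>0,\quad \Im z_2>0.
\end{equation}
The potential and the energy of a measure $\sigma$ are written
$$V^\sigma(x)=-\int\log|x-y|\,d\sigma(y),\qquad I(\sigma)=\int V^\sigma d\sigma .$$
Set $T=1-\gamma$. The \emph{equilibrium measure} $\mu_T$ is the minimizer, among
positive measures of mass $T$ on $\R$, of
\begin{equation}\label{energy}
I_Q(\sigma)=\iint\Big(\log\frac1{|x-y|}+\frac{Q(x)+Q(y)}{T}\Big)
d\sigma(x)\,d\sigma(y),
\end{equation}
and $S_T$ denotes its support. Since $Q(x)-T\log|x|$ has a finite limit at
infinity, the field is not admissible in the sense of \cite{ST}. It is only
\emph{weakly admissible}, see \cite{Si,HK,BLW}, and $S_T$ may be unbounded.
Nevertheless, a candidate $\mu$ can still be identified with $\mu_T$ by checking
the Frostman conditions
\begin{equation}\label{frost}
V^\mu+Q\ge c\quad\text{on }\R,\qquad V^\mu+Q=c\quad\text{on }\supp\mu,
\end{equation}
where $c$ is a real constant.

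The dependence of $\mu_T$ on $\gamma$ was determined by Orive, S\'anchez Lara and
Wielonsky in the main theorem of \cite{OSW} (Theorem 3.11 there, Theorem
\ref{main} below). Their proof starts from an algebraic equation for the Cauchy
transforms of the equilibrium measures of mass $t<T$, see \cite{MOR}, and lets
$t$ tend to $T$. They then list the possible shapes of $S_T$ and follow its
endpoints by means of differential equations in $\gamma$, in the spirit of
\cite{BR}. They also compare $\mu_T$ with the signed equilibrium measure. Along
the way, the principle of descent, the domination principle and the theorem of
de La Vall\'ee Poussin have to be extended to unbounded supports.

The closest later work that we know of is that of Criado del Rey and Kuijlaars
\cite[Theorem 1.6]{CK}. For charges on the imaginary axis they compute the
density by Schiffer variations, taking the shape of the support from \cite{OSW}.
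Analogous problems for Riesz and Coulomb kernels in $\R^d$ are studied in
\cite{DOSW,OW}.

Our purpose is to prove the whole theorem without these tools. For each fixed
$\gamma$ we construct a measure by two changes of variables, and we compute its
potential. The inequality in \eqref{frost} reduces to the convexity of $\artanh$,
and the phase diagram to the sign of a quadratic polynomial. No result of
\cite{OSW} is used. The only facts we quote from potential theory are Jensen's
formula and the positivity of the energy of a neutral measure with compact
support.

Both kinds of change of variables are classical. M\"obius maps and stereographic
projection are used to transport equilibrium problems in \cite{BDD,HK,BLW}, and
an inversion appears in \cite[Section 4]{OSW}. Squaring the variable is the
standard way of treating an even field, see \cite[Theorem IV.1.10]{ST}. The
semicircle through $z_1$ and $z_2$ which determines our M\"obius map was
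introduced in \cite{OSW}, where the first phase is also obtained from Poisson
kernels. What we add is the observation that, after these changes of variables,
the later phases are copies of the first transition.

The paper is arranged in three further sections. Section 2 solves the problem for
charges on the imaginary axis. Section 3 carries the solution over to charges in
general position and derives the phase diagram. Two standard lemmas, which do not
depend on the rest of the paper, are proved in Section 4.

\section{Weak external field created by two charges on the imaginary axis: An
explicit solution}

Let $h_1>h_2>0$, $\gamma\in[0,1)$, and
$$Q_0(u)=\log|u-ih_1|-\gamma\log|u-ih_2|,\qquad u\in\R .$$
For $p>0$, let $\omega_p$ be the probability measure on $\R$ with density
$p/(\pi(s^2+p^2))$, that is, the balayage of the unit mass at $ip$. The natural
candidate $\omega_{h_1}-\gamma\omega_{h_2}$ is positive only for
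$\gamma\le h_2/h_1$. For larger $\gamma$, we raise both charges until the ratio
of their heights equals $\gamma$. Namely, we put
\begin{equation}\label{def-a}
a=\begin{cases}
0,&\gamma\le h_2/h_1,\\[4pt]
\sqrt{\dfrac{\gamma^2h_1^2-h_2^2}{1-\gamma^2}},&\gamma>h_2/h_1,
\end{cases}
\qquad\qquad p_j=\sqrt{h_j^2+a^2},\quad j=1,2.
\end{equation}
Then $p_2>\gamma p_1$ if $\gamma<h_2/h_1$, and $p_2=\gamma p_1$ otherwise. The
measure $\tau=\omega_{p_1}-\gamma\omega_{p_2}$ has density
\begin{equation}\label{def-AB}
\frac{As^2+B}{\pi(s^2+p_1^2)(s^2+p_2^2)},\qquad
A=p_1-\gamma p_2>0,\quad B=p_1p_2(p_2-\gamma p_1)\ge0 .
\end{equation}
Thus $\tau$ is positive, even and of mass $T$. The same is true of its image
$\nu$ under the map
$$s\mapsto \sgn(s)\sqrt{s^2+a^2}.$$
This map is the identity if $a=0$, and $B=0$ if $a>0$. Hence, in both cases,
$\nu$ has support $\{|u|\ge a\}$ and density
\begin{equation}\label{dens-nu}
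\nu'(u)=\frac{A|u|\sqrt{u^2-a^2}+B}{\pi(u^2+h_1^2)(u^2+h_2^2)},\qquad |u|\ge a .
\end{equation}

\begin{proposition}\label{sym}
For real $u$, the function $V^\nu(u)+Q_0(u)$ vanishes if $|u|\ge a$ and is
positive if $|u|<a$.
\end{proposition}

\begin{proof}
Define $w$ by $w^2=u^2-a^2$, taking $w\ge0$ if $|u|\ge a$, and $w=iy$ with
$0<y\le a$ if $|u|<a$. The densities of $\nu$ and $\tau$ are bounded and decay
quadratically, so the integrals below converge absolutely. Since both measures
are even,
\begin{align*}
-V^\nu(u)&=\frac12\int\log|u^2-t^2|\,d\nu(t)
=\frac12\int\log|w^2-s^2|\,d\tau(s)\\
&=\int\log|w-s|\,d\tau(s)=\log|w+ip_1|-\gamma\log|w+ip_2|,
\end{align*}
the last step being the Poisson integral of Lemma \ref{poisson}. Moreover,
$$|u-ih_j|^2=w^2+p_j^2=|w-ip_j|\,|w+ip_j|,\qquad j=1,2.$$
Therefore
\begin{equation}\label{total}
V^\nu(u)+Q_0(u)=\frac12\log\left|\frac{w-ip_1}{w+ip_1}\right|
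-\frac\gamma2\log\left|\frac{w-ip_2}{w+ip_2}\right| .
\end{equation}
If $|u|\ge a$, then $w$ is real and both terms are zero. If $|u|<a$, then $a>0$,
so that $0<\gamma<1$ and $p_2=\gamma p_1$. With $\xi=y/p_2\in(0,1)$, the
right-hand side of \eqref{total} becomes
$$\gamma\artanh \xi-\artanh(\gamma \xi).$$
This is positive, because $\artanh$ is strictly convex on $[0,1)$ and vanishes
at $0$.
\end{proof}

\section{External field created by an attractor and a repellent in general
position}

We now take $Q$ as in \eqref{field}, with the normalization of \cite{OSW},
\begin{equation}\label{z1z2}
z_1=-1+i\beta_1,\qquad z_2=1+i\beta_2,\qquad \beta_1,\beta_2>0,
\end{equation}
and we write $D(x)=|x-z_1|^2|x-z_2|^2$ for real $x$. Let $\CC$ be the closed
upper semicircle through $z_1$ and $z_2$ with real center. Its center, radius and
endpoints are
$$x_0=\frac{\beta_2^2-\beta_1^2}{4},\qquad r=|z_1-x_0|=|z_2-x_0|,\qquad
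x_1=x_0-r,\qquad x_2=x_0+r .$$
The critical values of $\gamma$ will be
\begin{equation}\label{Gammas}
\Gamma_1=\frac{\beta_1}{\beta_2}\,\frac{|z_2-x_2|^2}{|z_1-x_2|^2},\qquad
\Gamma_2=\frac{\beta_1}{\beta_2}\,\frac{|z_2-x_2|}{|z_1-x_2|}.
\end{equation}

\subsection{The equilibrium measure $\mu_T$}

Consider the real M\"obius map $L$ and its inverse $M$,
$$L(z)=\frac{z-x_2}{z-x_1},\qquad M(u)=x_0+r\,\frac{1+u}{1-u}.$$
We shall use the identity
\begin{equation}\label{diff}
L(z)-L(\zeta)=\frac{2r\,(z-\zeta)}{(z-x_1)(\zeta-x_1)} .
\end{equation}
Since $L(x_0+re^{i\theta})=i\tan(\theta/2)$, the map $L$ sends $\CC$ onto the
upper imaginary half-axis. Write $z_j=x_0+re^{i\theta_j}$, where
$0<\theta_2<\theta_1<\pi$ because $\Re z_1<\Re z_2$. Then
$$L(z_j)=ih_j,\qquad h_j=\tan(\theta_j/2),\qquad h_1>h_2>0 .$$
From $\beta_j=r\sin\theta_j$ and $|z_j-x_2|=2r\sin(\theta_j/2)$ we get
$$\frac{|z_j-x_2|^2}{\beta_j}=2rh_j,\qquad
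\frac{|z_j-x_2|}{\beta_j}=\sqrt{1+h_j^2},$$
and so
\begin{equation}\label{Gammas-h}
0<\Gamma_1=\frac{h_2}{h_1}<\Gamma_2=\sqrt{\frac{1+h_2^2}{1+h_1^2}}<1 .
\end{equation}
In what follows, $a$, $A$, $B$ and $\nu$ are those of Section 2 for these values
of $h_1$ and $h_2$.

\begin{proposition}\label{explicit}
For every $\gamma\in[0,1)$, the energy \eqref{energy} has a unique minimizer
$\mu_T$, which is the image of $\nu$ under $M$. With
$$R(x)=(x-x_2)^2-a^2(x-x_1)^2,\qquad K=\frac{D(x_1)}{(2r)^3},$$
one has $S_T=\{x\in\R: R(x)\ge0\}$ and
\begin{equation}\label{dens}
\mu_T'(x)=\frac K\pi\,\frac{A|x-x_2|\sqrt{R(x)}+B(x-x_1)^2}{D(x)},
\qquad x\in S_T .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu$ be the image of $\nu$ under $M$. It is a positive measure of mass $T$
on $\R$, as $\nu$ does not charge the pole of $M$. For $u=L(x)$, we have
$u^2-a^2=R(x)/(x-x_1)^2$ and, by \eqref{diff},
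\begin{equation}\label{subst}
\frac{du}{dx}=\frac{2r}{(x-x_1)^2},\qquad
u^2+h_j^2=|L(x)-L(z_j)|^2=\frac{4r^2|x-z_j|^2}{(x-x_1)^2|z_j-x_1|^2}.
\end{equation}
Substituting in \eqref{dens-nu}, we see that $\mu$ has the stated support and
density. In particular, its density is bounded and is $O(x^{-2})$ at infinity.

Now $V^\mu+Q$ is the potential of the signed measure
$\lambda=\mu-\delta_{z_1}+\gamma\delta_{z_2}$, and $V^\nu+Q_0$ is the potential
of the image of $\lambda$ under $L$. In \eqref{diff}, let $z=x\in\R\setminus\{x_1\}$,
apply $-\log|\cdot|$, and integrate with respect to $d\lambda(\zeta)$. The factor
$2r/(x-x_1)$ contributes nothing, because $\lambda$ has total mass zero. We obtain
$$(V^\nu+Q_0)(L(x))=(V^\mu+Q)(x)-c,\qquad c:=(V^\mu+Q)(x_1)\in\R .$$
By Proposition \ref{sym}, the conditions \eqref{frost} hold at every $x\ne x_1$.
They hold at $x_1$ by the definition of $c$. Lemma \ref{suff} shows that $\mu$ is
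the unique minimizer.
\end{proof}

\subsection{The phase diagram}

We can now state and prove the theorem of \cite{OSW}. As in that paper, $\eta_T$
denotes the signed equilibrium measure, whose density is
$$\eta_T'(x)=\frac1\pi\left(\frac{\beta_1}{|x-z_1|^2}
-\frac{\gamma\beta_2}{|x-z_2|^2}\right),\qquad x\in\R .$$

\begin{theorem}[Orive, S\'anchez Lara and Wielonsky]\label{main}
Let $Q$ be given by \eqref{field} and \eqref{z1z2}. The measure $\mu_T$ depends
on $\gamma$ as follows, where the densities are given on $S_T$ and $d$ stands for
a positive constant depending on $\gamma$.
\begin{itemize}
\item \textbf{Phase 1}: $0\le\gamma<\Gamma_1$. Here $S_T=\R$, $\mu_T=\eta_T$, and
\begin{equation}\label{dens1}
\mu_T'(x)=\frac d\pi\,\frac{|x-b|^2}{D(x)},
\end{equation}
where $b$ travels along $\CC$ from $z_2$ to $x_2$ as $\gamma$ goes from $0$ to
$\Gamma_1$.

\item \textbf{1st transition}: $\gamma=\Gamma_1$. Still $S_T=\R$, and
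\eqref{dens1} holds with $b=x_2$, which is thus a double zero of the density.
For all larger $\gamma$ the density keeps a factor $|x-b|$ with $b=x_2$.

\item \textbf{Phase 2}: $\Gamma_1<\gamma<\Gamma_2$. Here
$S_T=(-\infty,a_1]\cup[a_2,+\infty)$ and
$$\mu_T'(x)=\frac d\pi\,\frac{\sqrt{(x-a_1)(x-a_2)}\;|x-x_2|}{D(x)}.$$
During this phase $a_1$ decreases from $x_2$ to $x_0$, and $a_2$ increases from
$x_2$ to $+\infty$. The bisector of the angle $\widehat{a_1z_2a_2}$ always meets
$\R$ at $x_2$.

\item \textbf{2nd transition}: $\gamma=\Gamma_2$. Here $S_T=(-\infty,x_0]$ and
$$\mu_T'(x)=\frac d\pi\,\frac{\sqrt{x_0-x}\;(x_2-x)}{D(x)}.$$

\item \textbf{Phase 3}: $\Gamma_2<\gamma<1$. Here $S_T=[a_1,a_2]$ and
$$\mu_T'(x)=\frac d\pi\,\frac{\sqrt{(x-a_1)(a_2-x)}\;(x_2-x)}{D(x)}.$$
The endpoint $a_2$ continues the former $a_1$ and decreases from $x_0$. The
endpoint $a_1$ continues the former $a_2$ through infinity and increases from
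$-\infty$. Both tend to $x_1$ as $\gamma\to1$. The bisector of the angle
$\widehat{a_1z_2a_2}$ always meets $\R$ at $x_1$.
\end{itemize}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{OSW}, the radicand in Phase 2 is printed as
$(x-a_1)(a_2-x)$, which is negative in the interior of $S_T$. We have corrected
this sign.
\end{remark}

\begin{remark}
Besides \eqref{Gammas}, a second expression for $\Gamma_1$ is given in
\cite{OSW}. To recover it, note that $L$ preserves the ratio
$|z_1-z_2|/|z_1-\bar z_2|$, by \eqref{diff}. With $N=\beta_1^2+\beta_2^2+4$,
this and \eqref{Gammas-h} give
$$\left(\frac{1-\Gamma_1}{1+\Gamma_1}\right)^2
=\frac{N-2\beta_1\beta_2}{N+2\beta_1\beta_2},\qquad\text{whence}\qquad
\Gamma_1=\frac{N-\sqrt{N^2-4\beta_1^2\beta_2^2}}{2\beta_1\beta_2}.$$
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\gamma\le\Gamma_1$. Then $a=0$, $S_T=\R$ and
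$\nu=\omega_{h_1}-\gamma\omega_{h_2}$. By \eqref{subst}, the image of
$\omega_{h_j}$ under $M$ has a density proportional to $|x-z_j|^{-2}$. Its mass
is $1$, so this density is $\beta_j/(\pi|x-z_j|^2)$, and $\mu_T=\eta_T$. The
numerator in \eqref{dens} is a quadratic polynomial which vanishes where
$L^2=-B/A$. Hence
$$A(x-x_2)^2+B(x-x_1)^2=(A+B)|x-b|^2,\qquad b=M\big(i\sqrt{B/A}\big)\in\CC .$$
As $\gamma$ goes from $0$ to $\Gamma_1$, the quotient
$$\frac BA=h_1h_2\,\frac{h_2-\gamma h_1}{h_1-\gamma h_2}$$
decreases from $h_2^2$ to $0$. So $b$ travels along $\CC$ from $M(ih_2)=z_2$ to
$M(0)=x_2$. This settles Phase 1 and the first transition.

Suppose next that $\gamma>\Gamma_1$. Then $B=0$, and \eqref{dens} reads
\begin{equation}\label{dens2}
\mu_T'(x)=\frac{KA}{\pi}\,\frac{\sqrt{R(x)}\;|x-x_2|}{D(x)},\qquad
x\in S_T=\{R\ge0\}.
\end{equation}
By \eqref{def-a} and \eqref{Gammas-h}, $a$ increases continuously from $0$ to
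$+\infty$ as $\gamma$ goes from $\Gamma_1$ to $1$, and $a=1$ at
$\gamma=\Gamma_2$. Thus
$$\rho=\frac{1-a}{1+a}$$
decreases from $1$ to $-1$, and vanishes at $\gamma=\Gamma_2$. If $a\ne1$, the
polynomial $R$ has leading coefficient $1-a^2$ and roots
\begin{equation}\label{ends}
M(-a)=x_0+r\rho,\qquad M(a)=x_0+r/\rho .
\end{equation}
There are three cases.
\begin{itemize}
\item[(i)] If $\gamma<\Gamma_2$, then $1-a^2>0$ and $0<\rho<1$. The set $S_T$ is
the complement of $(a_1,a_2)$, where
$a_1=x_0+r\rho<x_2<a_2=x_0+r/\rho$.
\item[(ii)] If $\gamma=\Gamma_2$, then $R(x)=4r(x_0-x)$ and
$S_T=(-\infty,x_0]$.
\item[(iii)] If $\gamma>\Gamma_2$, then $1-a^2<0$ and $-1<\rho<0$. Now
$S_T=[a_1,a_2]$, where $a_1=x_0+r/\rho<x_1<a_2=x_0+r\rho<x_0$.
\end{itemize}
In each case \eqref{dens2} is the stated density, since $|x-x_2|=x_2-x$ on $S_T$
in (ii) and (iii). The motion of the endpoints is read from \eqref{ends}.

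It remains to locate the bisector. For $z=x_0+re^{i\theta}$ and $\rho\neq0$, we
have
$$\frac{|z-M(-a)|}{|z-M(a)|}
=|\rho|\,\frac{|e^{i\theta}-\rho|}{|\rho e^{i\theta}-1|}=|\rho| .$$
Hence $|z-a_1|/|z-a_2|$ takes the same value at $z=z_2$, $x_1$ and $x_2$. By the
angle bisector theorem, the bisector of $\widehat{a_1z_2a_2}$ meets $\R$ at the
only point of $(a_1,a_2)$ where this value is taken. That point is $x_2$ in case
(i), and $x_1$ in case (iii).
\end{proof}

\begin{remark}
Formulas \eqref{def-a} and \eqref{ends} give the endpoints explicitly in terms of
$\gamma$. They also explain the second transition. In the variable $u=L(x)$ there
is a single gap $(-a,a)$, which grows with $\gamma$, and $\Gamma_2$ is the value
for which it reaches the point $L(\infty)=1$.
\end{remark}

\subsection{The limit case $\Re z_1=\Re z_2$}

The symmetric configuration $z_j=i\beta_j$, $\beta_1\neq\beta_2$, of
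\cite[Theorem 3.14]{OSW} and \cite[Theorem 1.6]{CK} requires no passage to the
limit. If $\beta_1>\beta_2$, Proposition \ref{sym} and Lemma \ref{suff} give
$\mu_T=\nu$ with $h_j=\beta_j$, so that $S_T=\{|x|\ge a\}$. If $\beta_1<\beta_2$,
we argue as in Proposition \ref{explicit} with $h_j=1/\beta_j$ and the map
$L(z)=-1/z$, which satisfies \eqref{diff} with $x_1=0$ and $2r=1$. Then $\mu_T$
is the image of $\nu$ under $u\mapsto-1/u$. Its support is $\R$ for
$\gamma\le\beta_1/\beta_2$, and $[-1/a,1/a]$ for $\gamma>\beta_1/\beta_2$.

\section{Two facts from potential theory}

Both lemmas of this section are well known; compare \cite[Lemma 4.2 and
Proposition 4.8]{OSW}. We prove them to keep the paper self-contained.

\subsection{The potential of a Poisson kernel}

\begin{lemma}\label{poisson}
If $p>0$ and $\Im w\ge0$, then
$\displaystyle\int\log|w-s|\,d\omega_p(s)=\log|w+ip|$.
\end{lemma}

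\begin{proof}
The substitution $s=p\tan(\theta/2)$, $|\theta|<\pi$, turns $d\omega_p(s)$ into
$d\theta/2\pi$, and gives
$$w-s=\frac{(w-ip)+(w+ip)e^{i\theta}}{1+e^{i\theta}} .$$
By Jensen's formula, the mean value of $\log|c_0+c_1e^{i\theta}|$ is
$\log\max(|c_0|,|c_1|)$. The numerator therefore contributes $\log|w+ip|$, since
$|w+ip|\ge|w-ip|$, and the denominator contributes $0$.
\end{proof}

\subsection{Sufficiency of the Frostman conditions}

We use the positivity of the logarithmic energy in the following form
\cite[Lemma I.1.8]{ST}. If $\sigma_1\neq\sigma_2$ are positive measures with
compact support in $\C$, with the same finite mass and with finite energies, then
$I(\sigma_1-\sigma_2)>0$, that is,
\begin{equation}\label{pos}
I(\sigma_1)+I(\sigma_2)>2\int V^{\sigma_2}\,d\sigma_1 .
\end{equation}
To apply it we compactify the real axis, as is done in \cite{HK,BLW}.

\begin{lemma}\label{suff}
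Let $Q$ be given by \eqref{field}. Let $\mu$ be a positive measure of mass $T$ on
$\R$ which satisfies $\int\log(1+|x|)\,d\mu(x)<\infty$ and \eqref{frost}. Then
$I_Q(\sigma)>I_Q(\mu)$ for every other positive measure $\sigma$ of mass $T$
on $\R$.
\end{lemma}

\begin{proof}
The map $\varphi(x)=1/(x+i)$ sends $\R$ injectively into a circle of diameter
$1$, and
$$|\varphi(x)-\varphi(y)|=\frac{|x-y|}{|x+i|\,|y+i|}\le1 .$$
Denote by $\tilde\sigma$ the image under $\varphi$ of a positive measure $\sigma$
of mass $T$. The function $f(x)=Q(x)-T\log|x+i|$ is bounded on $\R$, and we have
$$I_Q(\sigma)=I(\tilde\sigma)+2\int f\,d\sigma,\qquad
V^{\tilde\mu}\circ\varphi+f=V^\mu+Q+\int\log|y+i|\,d\mu(y).$$
By the second identity and \eqref{frost}, $V^{\tilde\mu}\circ\varphi$ is bounded
on $\supp\mu$. Hence $I(\tilde\mu)$ and $I_Q(\mu)$ are finite. Let
$\sigma\ne\mu$. If $I(\tilde\sigma)=+\infty$, there is nothing to prove.
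Otherwise, \eqref{pos} applies to $\tilde\sigma$ and $\tilde\mu$, and yields
$$I_Q(\sigma)-I_Q(\mu)
>2\int\big(V^{\tilde\mu}\circ\varphi+f\big)\,d(\sigma-\mu)
=2\int\big(V^\mu+Q-c\big)\,d\sigma\ge0 .$$
This proves the lemma.
\end{proof}

\end{document}
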